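\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{de}{Definition}
\newtheorem*{nthm}{Theorem}
\newtheorem*{nprop}{Proposition}
\newtheorem*{nlem}{Lemma}

\newcommand{\spoint}{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} }
\newcommand{\tpoint}[1]{\spoint{\em #1.} }
\newcommand{\rpoint}[1]{\vspace{3mm}\par\noindent{\em #1.} }
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ac}{\mathfrak{a}^*_{\C}}

\begin{document}

\title{On the Meromorphic Continuation of Schubert Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conjecture of Bump and Choie on the meromorphic continuation of Schubert Eisenstein series holds for a split reductive group over $\Q$ if and only if all of its simple factors have type $A_1$ or $A_2$. In particular it is false for $GL_4$.
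\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\spoint Let $G$ be a split reductive group over $\Q$ with Borel subgroup $B$ and Weyl group $W$. The Borel Eisenstein series is the sum of a spherical vector $\Phi_\lambda$ over the rational points of $B\backslash G$. Bump and Choie \cite{bc} proposed to keep only the points of a Schubert variety $X_w$, $w\in W$, which gives the \emph{Schubert Eisenstein series}
\begin{equation}\label{ses}
E_w(g,\lambda)=\sum_{\gamma\in X_w(\Q)}\Phi_\lambda(\gamma g).
\end{equation}
These series are not automorphic in general, so the theory of Langlands says nothing about them. Bump and Choie proved nevertheless that for $GL_3$ they continue meromorphically in all parameters, and they conjectured that the same is true in general. Choie and Getz \cite{cg} later related the conjecture to Poisson summation on Schubert varieties. For a large class of $w$ they obtained a continuation and a functional equation in one distinguished variable, the other variables being kept large. In this note we decide the conjecture for every $G$.

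For a set $J$ of simple roots write $w=w^Jw_J$, where $w_J$ lies in the parabolic subgroup $W_J$ and $w^J$ is the shortest element of $wW_J$.

\begin{nthm}[see Theorem \ref{main}]
Suppose that for some $J$ one of the following holds, where in rank two $\alpha$ is the short simple root and $\beta$ the long one:
\begin{enumerate}
\item[(a)] $J$ has type $A_3$ and $w_J=s_2s_1s_3s_2$;
\item[(b)] $J$ has type $A_3$ and $w_J=s_1s_3s_2s_1s_3$;
\item[(c)] $J$ has type $B_2$ and $w_J=s_\beta s_\alpha s_\beta$;
\item[(d)] $J$ has type $G_2$ and $w_J=s_\alpha s_\beta s_\alpha s_\beta$.
\end{enumerate}
Then for almost every $g\in G(\R)$ the function $\lambda\mapsto E_w(g,\lambda)$ has no meromorphic continuation to all $\lambda$. Consequently the conjecture holds for $G$ if and only if every simple factor of $G$ has type $A_1$ or $A_2$.
\end{nthm}

Thus the theorem of Bump and Choie cannot be extended to any further root system. Cases (a) and (b) are the two singular Schubert varieties of $GL_4$. For $GL_n$ it follows that the proportion of $w$ for which $E_w$ continues is at most $(11/12)^{\lfloor n/4\rfloor}$. Note also that the theorem excludes continuation in the weakest sense: the poles are allowed to depend on $g$, and no growth condition is imposed.

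\spoint The proof takes its main idea from Patnaik's proof of the Casselman--Shalika formula \cite[\S\S2, 5]{pat}. There a Whittaker integral is cut into Iwahori-level pieces, according to the Bruhat cell in which a point lands modulo $p$, and the pieces are tied together by a rank one recursion of Demazure--Lusztig type. The argument uses neither the uniqueness of Whittaker functionals nor the longest element of $W$. This suits the present problem, in which the longest element is replaced by an arbitrary $w$ and no uniqueness is available.

We apply that decomposition to the global sum (\ref{ses}). One of the pieces is the sum over the points of the open cell of $X_w$ which are integral at $p$. It is a linear combination of translates of $E_w$, with coefficients which are regular away from the root hyperplanes and the zeros of the Casselman--Shalika factor $\prod_{\alpha>0}(1-p^{-1-\la\lambda,\alpha^\vee\ra})$ of \cite{cs}. On the other hand, passing to this piece deletes the Euler factor at $p$ from a Fourier coefficient. So if $E_w$ continues, any further zero of that Euler factor must be a zero of the whole Fourier coefficient. In cases (a)--(d) there are such further zeros, and they accumulate as $p$ varies.

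The facts about Iwahori-fixed vectors that we need are due to Casselman \cite{cas}. The connection between Iwahori-level Whittaker functions, Demazure--Lusztig operators and Schubert varieties was developed by Brubaker, Bump and Licata \cite{bbl}. To deal with poles which move with $g$ we combine a theorem of Rothstein \cite{roth} with a second use of the Iwahori level, in the spirit of the familiar remark that a Hecke eigenform cannot have a pole in the upper half plane.

We work only over $\Q$. We make no assertion about a prescribed $g$, such as $g=1$, and we do not claim that (a)--(d) account for every individual $w$ for which continuation fails.

\section{The Case of $GL_4$}

This section describes the first counterexample in coordinates and outlines the argument. The proofs are given in \S\S\ref{sec-iw}--\ref{sec-pf}.

\spoint Let $w=s_2s_1s_3s_2$, put $t_i=1+\la\lambda,\alpha_i^\vee\ra$, and let $\mathrm{ht}$ be the height on projective space formed with the Euclidean norm at infinity. At $g=1$ the part of (\ref{ses}) coming from the open cell is
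\[
\sum_{a,b,c,d\in\Q}\mathrm{ht}(1:a:b)^{-t_1}\,\mathrm{ht}(1:a:b:c:d:ad-bc)^{-t_2}\,\mathrm{ht}(1:b:d)^{-t_3}.
\]

\tpoint{Step 1: Decomposition} The subsum over $a,b,c,d\in\Z_p\cap\Q$ is a finite combination of translates of $E_w$. The coefficients can be chosen holomorphic near any $\lambda$ which has regular real part and satisfies $p^{-1-\la\lambda,\alpha^\vee\ra}\neq1$ for all $\alpha>0$ (Proposition \ref{iw-prop}).

\tpoint{Step 2: A Whittaker Integral} The Fourier coefficient attached to the linear form $b+c$ is an Euler product. Its factor at $p$ is
\[
(1-p^{-t_2})(1-p^{1-t_1-t_2-t_3})
\]
(Proposition \ref{euler}). The first term is one of the Casselman--Shalika factors. The second is not, since the Casselman--Shalika factor of the highest root is $1-p^{2-t_1-t_2-t_3}$.

\tpoint{Step 3: Reassembly} If $E_w$ continues, then its poles are independent of $g$ as long as $g$ is far in the cusp (Proposition \ref{cusp}), so Fourier coefficients can be continued there. By Steps 1 and 2, our coefficient must then vanish along all the hyperplanes $t_1+t_2+t_3\in1+2\pi i\Z/\log p$. A nonzero meromorphic function cannot do this.

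\section{Notations}

\spoint \label{groups} The series (\ref{ses}) for $G$ differs from the series for the adjoint group by a factor $|\chi(g)|$, where $\chi$ is the central component of $\lambda$. So from now on $G$ is an adjoint Chevalley group over $\Z$. Let $B=UT$, let $R\supset R_+$ be the roots and the positive roots, let $\rho$ be the half sum of $R_+$, and let $x_\alpha$, $\alpha\in R$, be the root subgroups given by a Chevalley basis. We lift elements of $W$ to $G(\Z)$ without change of notation. The choice of lifts only affects signs, which will play no role.

Put $R_w=\{\alpha\in R_+\mid w\alpha<0\}$. Let $U_w$ be the product of the root subgroups for $R_w$, and let $U^w=U\cap w^{-1}Uw$, so that $U=U^wU_w$. The map $u\mapsto Bwu$ identifies $U_w$ with the Schubert cell $X_w^\circ\subset B\backslash G$, whose closure is $X_w=\bigsqcup_{v\le w}X_v^\circ$. If $w=w'w''$ and the lengths add, then
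\begin{equation}\label{factor}
wU_w=w'U_{w'}\,w''U_{w''},
\end{equation}
with uniqueness of expression and compatibly with Haar measures. Over $\Q_p$ we always give the integral points volume $1$.

\spoint Let $K_p=G(\Z_p)$, and let $K_\infty$ be the standard maximal compact subgroup of $G(\R)$. Put $\mathfrak a=X_*(T)\otimes\R$. At each place define $H:G\to\mathfrak a$ by $e^{\la\chi,H(utk)\ra}=|\chi(t)|$ for $\chi\in X^*(T)$, and on $G(\A)$ let $H$ be the sum of the local maps. For $\lambda\in\ac$ we set $\Phi_\lambda=e^{\la\lambda+\rho,H\ra}$, both locally and globally.

The series (\ref{ses}) is part of the Borel Eisenstein series. It therefore converges absolutely, and locally uniformly, in the \emph{Godement range}, where $\mathrm{Re}\la\lambda,\alpha^\vee\ra>1$ for all simple $\alpha$. It is left $B(\Q)$-invariant, so it is determined by its restriction to
\[
\D:=U(\R)T(\R)^\circ\cong G(\R)/K_\infty .
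\]
We regard $\D$ both as a Lie group and as a symmetric space.

\tpoint{The Gindikin--Karpelevich Formula} Let $I(\lambda)$ be the space of locally constant functions on $G(\Q_p)$ with $f(bg)=\Phi_\lambda(b)f(g)$ for $b\in B(\Q_p)$. For $\lambda$ in the Godement range,
\[
A_vf(g)=\int_{U_v(\Q_p)}f(vug)\,du
\]
defines an intertwining operator $I(\lambda)\to I(v^{-1}\lambda)$, and by \cite[Theorem 3.1]{cas}
\begin{equation}\label{gk}
A_v\Phi_\lambda=c_v(\lambda)\Phi_{v^{-1}\lambda},\qquad c_v(\lambda)=\prod_{\alpha\in R_{v^{-1}}}\frac{1-p^{-1-\la\lambda,\alpha^\vee\ra}}{1-p^{-\la\lambda,\alpha^\vee\ra}}.
\end{equation}

\section{Iwahori--Schubert Sums}\label{sec-iw}

\subsection*{Decomposition and Recursion}\noindent

\spoint Fix a prime $p$, and let $I\subset K_p$ be the preimage of $B(\mathbb F_p)$. For $v\in W$ let $f_v\in I(\lambda)$ be equal to $\Phi_\lambda$ on $B(\Q_p)vI$ and to zero elsewhere. So $f_v$ is supported on the points of the flag variety whose reduction lies in $X_v^\circ(\mathbb F_p)$. The $f_v$ form a basis of the space $I(\lambda)^I$ of $I$-fixed vectors, and $\Phi_\lambda=\sum_vf_v$. A point of $X_v(\Q_p)$ reduces into $X_v(\mathbb F_p)$, and it reduces into the open cell only if it is an integral point of that cell. Hence for $u\in U_v(\Q_p)$
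\begin{equation}\label{triang}
f_x(vu)=0\ \text{ unless } x\le v,\qquad f_v(vu)=\mathbf 1_{U_v(\Z_p)}(u).
\end{equation}

The pieces $f_v$ satisfy the following recursion (\cite[Theorem 3.4]{cas}; compare \cite[\S5]{pat}). If $s$ is a simple reflection and $sv>v$, then
\begin{equation}\label{rec}
A_sf_v=(c_s(\lambda)-1)f_v+p^{-1}f_{sv},\qquad A_sf_{sv}=f_v+(c_s(\lambda)-p^{-1})f_{sv}.
\end{equation}
By (\ref{factor}), each $A_v$ is a composite of such operators. So the functionals
\[
e_v(f)=(A_vf)(1),\qquad f\in I(\lambda)^I,
\]
continue meromorphically in $\lambda$, and they are holomorphic wherever $\mathrm{Re}\,\lambda$ is regular. By (\ref{triang}) the matrix $e_v(f_x)$ is unitriangular, so at all such $\lambda$ the $e_v$ form a basis of the dual of $I(\lambda)^I$.

\spoint \label{iw-prop} For a dominant $\mu\in X_*(T)$, the Hecke operator of $I\mu(p)I$ acts on $I(\lambda)^I$ by
\[
T_\mu f(g)=\sum_uf(g\,u\,\mu(p)),\qquad u\in U(\Z)/\mu(p)U(\Z)\mu(p)^{-1}.
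\]
We have $T_\mu T_{\mu'}=T_{\mu+\mu'}$, and the matrix of $T_\mu$ in the basis $f_v$ is entire in $\lambda$. Since $A_v$ commutes with right translations,
\begin{equation}\label{eigen}
e_v\circ T_\mu=p^{\la\rho-v^{-1}\lambda,\mu\ra}e_v.
\end{equation}

\begin{de}
We call $\lambda$ $p$-regular if $\mathrm{Re}\la\lambda,\alpha^\vee\ra\neq0$ and $p^{-1-\la\lambda,\alpha^\vee\ra}\neq1$ for every $\alpha\in R_+$.
\end{de}

\begin{nprop}
Let $n=|W|$.
\begin{enumerate}
\item For each dominant $\mu$ there are entire functions $a_k$ such that
\[
\Phi_\lambda=\sum_{k=1}^na_k(\lambda)\,T_{k\mu}\Phi_\lambda.
\]
\item Let $w\in W$ and let $\lambda_*$ be $p$-regular. There are dominant $\mu_1,\dots,\mu_n$ and entire functions $D,b_1,\dots,b_n$ such that $D(\lambda_*)\neq0$ and
\[
D(\lambda)f_w=\sum_{j=1}^nb_j(\lambda)\,T_{\mu_j}\Phi_\lambda .
\]
\end{enumerate}
\end{nprop}

\begin{proof}
By (\ref{eigen}) we have $\prod_v\bigl(1-p^{\la v^{-1}\lambda-\rho,\mu\ra}T_\mu\bigr)=0$ when $\mathrm{Re}\,\lambda$ is regular, and hence for all $\lambda$. Applying this to $\Phi_\lambda$ gives (1).

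By (\ref{gk}) and (\ref{eigen}),
\[
e_v(T_\mu\Phi_\lambda)=c_v(\lambda)\,p^{\la\rho-v^{-1}\lambda,\mu\ra}.
\]
At $\lambda_*$ all the $c_v$ are finite and nonzero. The $n$ characters $\mu\mapsto p^{\la\rho-v^{-1}\lambda_*,\mu\ra}$ of the monoid of dominant coweights are distinct, since $\mathrm{Re}\,\lambda_*$ is regular, so they are linearly independent. Hence there are $\mu_1,\dots,\mu_n$ for which the $T_{\mu_j}\Phi_{\lambda_*}$ form a basis of $I(\lambda_*)^I$. Let $D(\lambda)$ be the determinant of the vectors $T_{\mu_j}\Phi_\lambda$ in the basis $f_v$. Then (2) is Cramer's rule.
\end{proof}

\subsection*{The Global Sums}\noindent

\spoint Fix $w\in W$. For a finite set $S$ of primes, let $E^S(g,\lambda)$ be the sum (\ref{ses}) with the factor of $\Phi_\lambda$ at each $p\in S$ replaced by $f_w$. We write $E=E^\emptyset=E_w$. The function $E^S$ is left invariant under $B(\Q)$, and right invariant under $B(\Z_q)$ for every prime $q$. So on $\D$ it is left $U(\Z)$-invariant, and for $b\in B(\Z[1/p])$ and $z\in\D$ we have $E^S(zb_p)=E^S(b_\infty^{-1}z)$, the subscripts indicating the place at which $b$ acts. Accordingly, for a left $U(\Z)$-invariant function $F$ on $\D$ we put
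\begin{equation}\label{global-hecke}
T_{p,\mu}F(z)=\sum_uF(\mu(p)^{-1}u^{-1}z),
\end{equation}
with $u$ as in \S\ref{iw-prop}. Proposition \ref{iw-prop} now gives the following identities in the Godement range, for $p\notin S$:
\begin{align}
E&=\sum_{k=1}^na_k(\lambda)\,T_{p,k\mu}E,\label{down}\\
D(\lambda)\,E^{S\cup\{p\}}&=\sum_{j=1}^nb_j(\lambda)\,T_{p,\mu_j}E^S.\label{remove}
\end{align}

\tpoint{Fourier Coefficients}\label{fourier} Let $\psi$ be the standard character of $\Q\backslash\A$. We use the same letter for its local components, which have conductor $\Z_p$. Let $\ell:U_w\to\mathbb G_a$ be a homomorphism defined over $\Z$. For $F$ as above put
\[
F_\ell(z)=\int_{U_w(\Z)\backslash U_w(\R)}F(uz)\,\psi(\ell(u))\,du,
\]
and define the local Whittaker integrals
\begin{equation}\label{whit}
\W_p(\lambda)=\int_{U_w(\Q_p)}\Phi_\lambda(wu)\,\psi(\ell(u))\,du.
\end{equation}

\begin{nlem}
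Let $S$ be nonempty.
\begin{enumerate}
\item For $p\notin S$ we have $E^S_\ell=\W_p\cdot E^{S\cup\{p\}}_\ell$ in the Godement range.
\item If $\lambda$ is real and sufficiently dominant, then $E^S_\ell(\cdot,\lambda)$ does not vanish identically on any nonempty open subset of $\D$.
\end{enumerate}
\end{nlem}

\begin{proof}
Since $S$ is nonempty, (\ref{triang}) shows that only the open cell contributes to $E^S$ on $B(\A)$. Write $E^S_\ell$ as an integral over $U_w(\Q)\backslash U_w(\A)$ and unfold it. By (\ref{triang}) the local integral at a prime of $S$ equals $1$, so
\[
E^S_\ell(z,\lambda)=\int_{U_w(\R)}\Phi_\lambda(wuz)\,\psi(\ell(u))\,du\cdot\prod_{p\notin S}\W_p(\lambda).
\]
This proves (1). For real $\lambda$ we have $|\W_p(\lambda)-1|\le c_w(\lambda)-1$. If $\lambda$ is sufficiently dominant, these bounds are less than $1$ and summable over $p$, so the product is nonzero. For $z=a\in T(\R)^\circ$ the real integral is
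\[
\Phi_{w^{-1}\lambda}(a)\int_{U_w(\R)}\Phi_\lambda(wu)\,\psi(\ell(aua^{-1}))\,du,
\]
and the last integral tends to a positive number when $\alpha(a)\to0$ for all simple $\alpha$. Finally $E^S(\cdot,\lambda)$ is an eigenfunction of the Laplacian of $\D$, as each of its terms is. So $E^S_\ell(\cdot,\lambda)$ is also an eigenfunction, and it is real analytic. This proves (2).
\end{proof}

\section{Whittaker Integrals over Schubert Cells}

In this section all groups are taken over $\Q_p$. For a simple root $\delta$ we put $\kappa_\delta=1-p^{-1-\la\lambda,\delta^\vee\ra}$.

\subsection*{Two R\lowercase{ank} One Reductions}\noindent

\spoint \label{support} The first reduction removes reflections on the left.

\begin{nlem}
Let $\Theta$ be a nonempty set of mutually orthogonal simple roots, and let $s_\Theta=\prod_{\delta\in\Theta}s_\delta$. Let $v=s_\Theta v'$ with lengths adding, and put $\gamma_\delta=v'^{-1}\delta$. Suppose that $\la\gamma_\delta,\alpha^\vee\ra>0$ for all $\delta\in\Theta$ and $\alpha\in R_{v'}$. Then for $u\in U_{v'}$ and $\epsilon_\delta\in\Z_p^\times$,
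\[
\int_{\Q_p^\Theta}\Phi_\lambda\Bigl(v\prod_\delta x_{\gamma_\delta}(c_\delta)\,u\Bigr)\,\psi\Bigl(\sum_\delta\epsilon_\delta c_\delta\Bigr)\,dc=\mathbf 1_{U_{v'}(\Z_p)}(u)\prod_{\delta\in\Theta}\kappa_\delta .
\]
\end{nlem}

\begin{proof}
The integral equals $V(v'u)$, where
\[
V(g)=\int\Phi_\lambda\Bigl(s_\Theta\prod_\delta x_\delta(\pm c_\delta)\,g\Bigr)\,\psi\Bigl(\sum_\delta\epsilon_\delta c_\delta\Bigr)\,dc.
\]
The function $V$ is right $K_p$-invariant, and $V(1)=\prod\kappa_\delta$ by a computation in $SL_2$. This settles the case of integral $u$. On the left, $V$ transforms under $U$ by a character which has conductor $\Z_p$ on each $x_\delta$, $\delta\in\Theta$. Hence $V(g)=0$ if $\la\delta,H(g)\ra>0$ for some $\delta\in\Theta$.

Now expand (\ref{gk}) for $v'$ as a power series. Since $u\mapsto H(v'u)$ is locally constant, we find that
\[
H(v'u)=\log p\sum_{\alpha\in R_{v'}}n_\alpha\,v'\alpha^\vee\quad\text{with all }n_\alpha\ge0,
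\]
and that $H(v'u)=0$ only for integral $u$. For all other $u$ the hypothesis gives $\la\delta,H(v'u)\ra=\log p\sum n_\alpha\la\gamma_\delta,\alpha^\vee\ra>0$.
\end{proof}

\spoint \label{right} The second reduction removes a reflection on the right, much as in \cite[Appendix A]{pat}. Let $\beta$ be simple. If $|b|\le1$ then $s_\beta x_\beta(b)\in K_p$, and otherwise
\begin{equation}\label{sl2}
s_\beta x_\beta(b)\in\beta^\vee(b^{-1})\,x_\beta(-b)\,K_p .
\end{equation}
For $h\in T$, $m\in U$ and a bounded measurable function $\phi$ on $U_v$, conjugation by $h$ gives
\begin{equation}\label{conj}
\int_{U_v}\Phi_\lambda(vuhm)\,\phi(u)\,du=\Phi_{v^{-1}\lambda}(h)\int_{U_v}\Phi_\lambda(v\tilde u)\,\phi(huh^{-1})\,du.
\end{equation}
Here $\tilde u\in U_v$ is defined by $um\in U^v\tilde u$. The map $u\mapsto\tilde u$ is the action of $m$ on $U^v\backslash U$, so it is a bijection which preserves the measure.

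\subsection*{The Euler Factors}\noindent

\spoint \label{euler} If $\alpha\in R_w$ is not of the form $i\alpha'+j\alpha''$ with distinct $\alpha',\alpha''\in R_w$ and integers $i,j\ge1$, then the $\alpha$-coordinate is a homomorphism $U_w\to\mathbb G_a$. The homomorphisms below are sums of such coordinates.

\begin{nprop}
Suppose that $w$ satisfies one of the conditions (a)--(d) of the Introduction. Then there are a homomorphism $\ell$ and a nonzero sum $\nu$ of positive coroots such that, for every prime $p$,
\[
\W_p(\lambda)=C_p(\lambda)\cdot\begin{cases}1-p^{-2-\la\lambda,\nu\ra}&\text{in cases (a), (b)},\\ 1+p^{-1-\la\lambda,\nu\ra}&\text{in cases (c), (d)}.\end{cases}
\]
Here $C_p$ is meromorphic, and it is holomorphic wherever $\mathrm{Re}\,\lambda$ is regular. In cases (a), (c), (d) the element $\nu$ is a coroot. In case (b) it is not proportional to a coroot.
\end{nprop}

\begin{proof}
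A homomorphism on $U_{w_J}$ extends to $U_w$ through the projection of $U$ to the Levi subgroup attached to $J$. By (\ref{factor}) and (\ref{gk}), the integral (\ref{whit}) for $(w,\lambda)$ is then $c_{w^J}(\lambda)$ times the integral for $(w_J,(w^J)^{-1}\lambda)$. As $w^J$ keeps the positive coroots of $J$ positive, we may assume that $w=w_J$.

\rpoint{Cases (a), (c) and (d)} In case (a) put $\beta=\alpha_2$, $\alpha=\alpha_1$ and $\alpha'=\alpha_3$. In rank two put $\alpha'=\alpha$. In all three cases $\gamma=\beta+\alpha+\alpha'$ is a root, and
\begin{equation}\label{pairings}
\la\gamma,\beta^\vee\ra=0,\qquad\la\alpha,\beta^\vee\ra=-1.
\end{equation}
We have $w=vs_\beta$, $v=s_\delta v'$ and $v'^{-1}\delta=\gamma$, with the following data:
\[
\begin{array}{c|c|c|c|c}
&\delta&v'&R_{v'}&\la\gamma,\eta^\vee\ra,\ \eta\in R_{v'}\\ \hline
\text{(a)}&\beta&s_\alpha s_{\alpha'}&\alpha,\ \alpha'&1,\ 1\\
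\text{(c)}&\beta&s_\alpha&\alpha&2\\
\text{(d)}&\alpha&s_\beta s_\alpha&\alpha,\ \beta+3\alpha&1,\ 1
\end{array}
\]
So Lemma \ref{support} applies to $v$ with $\Theta=\{\delta\}$. Let $x,x',c$ be the coordinates on $U_v$ for the roots $\alpha,\alpha',\gamma$; in rank two $x'=x$. By (\ref{factor}) the elements of $wU_w$ have the form $vu\,s_\beta x_\beta(b)$ with $u\in U_v$. We take
\[
\ell=c+b\ \text{ in case (a)},\qquad\ell=c+x\ \text{ in cases (c), (d)}.
\]
On $U_w$ the functions $b,x,c$ are, up to sign, the coordinates for $\beta,\beta+\alpha,\gamma$. They are homomorphisms, because $U_w$ is abelian in cases (a) and (c), and in case (d) its commutators involve only the root $2\beta+3\alpha$.

By Lemma \ref{support}, the region $|b|\le1$ contributes $\kappa_\delta$ to (\ref{whit}). For $|b|>1$ we use (\ref{sl2}) and (\ref{conj}) with $h=\beta^\vee(b^{-1})$ and $m=x_\beta(-b)$. Then
\[
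\Phi_{v^{-1}\lambda}(h)=|b|^{-1-\la\lambda,\nu\ra},\qquad\nu:=v\beta^\vee>0.
\]
By (\ref{pairings}), conjugation by $h$ fixes $c$ and multiplies $x$ by $b$.

To find the coordinates of $\tilde u$ we may work modulo the root subgroups of height greater than $3$. Then the roots involving $\beta$ give an abelian normal subgroup, and $u=x_\gamma(c)u_0$, where $u_0$ involves only $\alpha$ and $\alpha'$. We have
\[
um=(u_0mu_0^{-1})\,x_\gamma(c)\,u_0.
\]
The $\gamma$-coordinate of $u_0mu_0^{-1}$ is $\pm bxx'$. Its other coordinates belong to the roots $\beta,\beta+\alpha,\beta+\alpha'$ of $U^v$. Hence $\tilde u$ has coordinates $x,\ x',\ c\pm bxx'$. Taking $\tilde u$ as the variable of integration and applying Lemma \ref{support} again, we obtain
\begin{equation}\label{oneline}
\W_p(\lambda)=\kappa_\delta\Bigl(1+\sum_{k\ge1}p^{-k(1+\la\lambda,\nu\ra)}N_k\Bigr),\qquad N_k=\int_{|b|=p^k}\int\psi(bP)\,db.
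\end{equation}
The inner integral is over integral values of the variables of $P$, where $P=1\pm xx'$ in case (a) and $P=x\pm x^2$ in cases (c), (d).

In case (a) the inner integral equals $p^{-k}\psi(b)$. So $N_1=-p^{-1}$, and $N_k=0$ for $k\ge2$. In cases (c) and (d) the polynomial $P$ has two simple roots modulo $p$. Therefore
\[
\int_{|b|\le p^k}\int_{\Z_p}\psi(bP(x))\,dx\,db=p^k\,\mathrm{vol}\{x\in\Z_p\mid P(x)\in p^k\Z_p\}
\]
equals $1$ for $k=0$ and $2$ for $k\ge1$. So $N_1=1$, and $N_k=0$ for $k\ge2$. In each case (\ref{oneline}) is the asserted formula.

\rpoint{Case (b)} Here $w=vs_1s_3$ with $v=s_1s_3s_2$. The group $U_v$ is abelian, with coordinates $y,c_1,c_3$ for the roots $\alpha_2$, $\alpha_1+\alpha_2$, $\alpha_2+\alpha_3$. Lemma \ref{support} applies with $\Theta=\{\alpha_1,\alpha_3\}$ and $v'=s_2$. Write the elements of $wU_w$ as $vu\,s_1x_{\alpha_1}(b_1)\,s_3x_{\alpha_3}(b_3)$, and take
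\[
\ell=c_1+c_3+b_1.
\]
This is a homomorphism, since the commutators of $U_w$ involve only the highest root, which corresponds to $y$.

The region $|b_1|,|b_3|\le1$ contributes $\kappa_{\alpha_1}\kappa_{\alpha_3}$. In general let $b_i'=b_i$ if $|b_i|>1$ and $b_i'=1$ otherwise. We apply (\ref{sl2}) and (\ref{conj}) with $h=\alpha_1^\vee(b_1')^{-1}\alpha_3^\vee(b_3')^{-1}$. Conjugation by $h$ multiplies $c_1$ by $\epsilon=b_3'/b_1'$ and $c_3$ by $\epsilon^{-1}$. The passage from $u$ to $\tilde u$ adds multiples of $y$ to $c_1$ and $c_3$, and $\Phi_\lambda(v\tilde u)$ depends only on their classes modulo $\Z_p$. So the integral over $u$ vanishes unless $\epsilon$ is a unit.

It remains to consider $|b_1|=|b_3|=p^k$ with $k\ge1$. Then $m=x_{\alpha_1}(-b_1)x_{\alpha_3}(-b_3)$, and $\tilde u$ has coordinates $y$, $\tilde c_1=c_1\pm b_1y$ and $\tilde c_3=c_3\pm b_3y$. The character becomes
\[
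\psi\bigl(\epsilon\tilde c_1+\epsilon^{-1}\tilde c_3+y(\pm b_1\pm b_3)+b_1\bigr).
\]
By Lemma \ref{support}, integration over $\tilde c_1,\tilde c_3$ gives $\kappa_{\alpha_1}\kappa_{\alpha_3}$ and confines $y$ to $\Z_p$. Integration over $y$ then confines $b_3$ to a single class modulo $\Z_p$. Also $\Phi_{v^{-1}\lambda}(h)=p^{-k(2+\la\lambda,\nu\ra)}$, where
\[
\nu=v(\alpha_1^\vee+\alpha_3^\vee)=\alpha_1^\vee+2\alpha_2^\vee+\alpha_3^\vee.
\]
Finally $\int_{|b_1|=p^k}\psi(b_1)\,db_1$ equals $-1$ for $k=1$ and $0$ for $k\ge2$. Hence $\W_p(\lambda)=\kappa_{\alpha_1}\kappa_{\alpha_3}(1-p^{-2-\la\lambda,\nu\ra})$.
\end{proof}

\section{Poles in the Cusp}

An integral of meromorphic functions need not be meromorphic if the poles move with the variable of integration. We show here that for $E$ this cannot happen far in the cusp. The element $w$ is arbitrary. We fix a real $\lambda_0$, put $\lambda(s)=\lambda_0+s\rho$, and abbreviate $E(z,\lambda(s))$ to $E(z,s)$.

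\spoint \label{tube} For small $\varepsilon$, the map $(z,Y)\mapsto z\exp(iY)$ identifies $\D\times\{Y\in\mathrm{Lie}\,\D:|Y|<\varepsilon\}$ with a connected open neighbourhood $\D^\varepsilon$ of $\D$ in $B(\C)$. The group $\D$ acts holomorphically on it by left translations.

If $\gamma z=bk$ with $b\in\D$ and $k\in K_\infty$, then $H(\gamma z\omega)=H(b)+H(k\omega)$ for $\omega\in\D$. Since $K_\infty$ is compact, the real analytic functions $\omega\mapsto H(k\omega)$ extend holomorphically, with a common bound, to a common neighbourhood of $1$ in $B(\C)$. So for small $\varepsilon$ the series $E(z,s)$ defines a holomorphic function for $z\in\D^\varepsilon$ and $\lambda(s)$ in the Godement range.

For a simple root $\alpha_i$ and $z\in\D$ put $h_i(z)=\la\alpha_i,H(z)\ra/\log2$. With $n=|W|$, define
\[
\D_r=\{z\in\D\mid h_i(z)\ge r\text{ for all }i\},\qquad\mathcal C_r=\{z\in\D_r\mid h_i(z)\le r+n\text{ for all }i\}.
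\]
The set $\D_r$ is connected and stable under $U(\R)$. The set $\mathcal C_r$ is compact modulo $U(\Z)$.

\spoint \label{cusp} The result of this section is the following.

\begin{nprop}
Suppose that the set of $z\in\D$ for which $E(z,\cdot)$ extends meromorphically to $\C$ is not a null set. Then there is an entire function $d\neq0$ such that $F(z,s)=d(s)E(z,s)$ extends meromorphically to $\D^\varepsilon\times\C$ and has the following property: for each compact $\Delta\subset\C$ there is an $r$ such that $F$ is holomorphic near $\D_r\times\Delta$.
\end{nprop}

\begin{proof}
By Lemma \ref{rothstein}, $E$ extends meromorphically to $\D^\varepsilon\times\C$. The values of $s$ for which $\D^\varepsilon\times\{s\}$ is a polar divisor form a closed discrete set, and we choose $d$ so as to remove these poles. Let $\Sigma$ be the set where $F$ is not holomorphic. It is a $U(\Z)$-invariant hypersurface, possibly empty, which contains no open piece of a fibre $\D^\varepsilon\times\{s\}$. Put
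\[
\Omega=\{s\in\C\mid\Sigma\cap(\D_r\times\{s\})=\emptyset\text{ for some }r\}.
\]
This set contains a right half plane. We show that it is open, with $r$ locally constant, and that it is closed. The Proposition then follows.

\rpoint{Step 1: Descent to a compact set} The identity (\ref{down}) holds for $F$ by analytic continuation. Use it with $p=2$ and with $\mu$ the $i$-th fundamental coweight. By (\ref{global-hecke}), each translation on the right lowers $h_i$ by an integer between $1$ and $n$ and preserves the other $h_j$. Given $z_0\in\D_r$, we apply such an identity repeatedly to each term whose value of some $h_i$ at $z_0$ exceeds $r+n$. After finitely many steps we obtain an identity of meromorphic functions
\begin{equation}\label{descent}
F(z,s)=\sum_j\phi_j(s)\,F(g_jz,s),
\end{equation}
where the sum is finite, the $\phi_j$ are entire, $g_j\in\D$, and $g_jz_0\in\mathcal C_r$.

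\rpoint{Step 2: $\Omega$ is open} Suppose that $\Sigma$ misses $\D_r\times\{s\}$. By compactness it misses $\mathcal C_r\times\Delta$ for some neighbourhood $\Delta$ of $s$. By (\ref{descent}) it then misses $\D_r\times\Delta$.

\rpoint{Step 3: Thickening} The indeterminacy set of $F$ has codimension two and countably many irreducible components. Call $s$ \emph{ordinary} if none of these components lies in the fibre over $s$. All but countably many $s$ are ordinary.

Let $s\in\Omega$ be ordinary, and let $\mathcal O\subset\D^\varepsilon$ be the neighbourhood of $1$ given by Lemma \ref{elliptic}. We claim that
\begin{equation}\label{thick}
\Sigma\cap(\D_{r'}\mathcal O\times\{s\})=\emptyset\quad\text{for some }r'\ge0.
\end{equation}
Choose $r$ as in the definition of $\Omega$, and $r'$ so large that the unit ball around any $z_0\in\D_{r'}$ lies in $\D_r$. The Laplace eigenvalue equation for $E$ persists under continuation, so $F(\cdot,s)$ is an eigenfunction on this ball. By Lemma \ref{elliptic} and homogeneity, the meromorphic function $F(\cdot,s)$ is holomorphic on $z_0\mathcal O$. If $\Sigma$ met $z_0\mathcal O\times\{s\}$, it would meet it in a hypersurface. Since $s$ is ordinary, this hypersurface would contain a point at which $F$ tends to infinity. This contradiction proves (\ref{thick}).

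\rpoint{Step 4: $\Omega$ is closed} Let $s_1$ lie in the closure of $\Omega$, and choose a compact set $C$ with $U(\Z)C=\mathcal C_0$. Let $x\in C$. A local equation for $\Sigma$ at $(x,s_1)$ does not vanish identically on the fibre over $s_1$. By the Weierstrass preparation theorem there is then a neighbourhood $V_x\times\Delta_x$ of $(x,s_1)$ such that every irreducible component of $\Sigma\cap(V_x\times\Delta_x)$ projects \emph{onto} the disc $\Delta_x$. We take $V_x$ so small that $V_x\subset x'\mathcal O$ for all $x'\in V_x\cap\D$. Cover $C$ by finitely many of the $V_x$. Since $\Omega$ is open, there is an ordinary $s_2\in\Omega$ lying in all the corresponding discs. Let $r'$ be given by (\ref{thick}) for $s_2$.

Suppose that $(z_0,s_1)\in\Sigma$ with $z_0\in\D_{r'}$, and let $Y$ be an irreducible component of the germ of $\Sigma$ at this point. Apply (\ref{descent}) with $r=0$. One of the terms must have a pole along $Y$. Using the $U(\Z)$-invariance, we find $g\in\D$ with $gz_0\in C$ and $gY\subset\Sigma$. Choose $V_x$ in our finite cover with $gz_0\in V_x$, and let $Z$ be the irreducible component of $\Sigma\cap(V_x\times\Delta_x)$ which contains the germ $gY$.

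The irreducible hypersurface $g^{-1}Z$ has the germ $Y$ in common with $\Sigma$, so $g^{-1}Z\subset\Sigma$. It projects onto $\Delta_x$, so it contains a point $(z,s_2)$ with $z\in g^{-1}V_x\subset z_0\mathcal O$. This contradicts (\ref{thick}). Hence $\Sigma$ misses $\D_{r'}\times\{s_1\}$, and $s_1\in\Omega$.
\end{proof}

\section{Proof of Main Theorem}\label{sec-pf}

\spoint \label{criterion} We first derive a necessary condition for continuation, valid for any $w$. Let $\ell$ be as in \S\ref{fourier}, and assume that each $\W_p$ extends meromorphically to $\ac$. Let $\mathcal Z$ be the set of $s\in\C$ for which there is an odd prime $p$ such that $\lambda(s)$ is $p$-regular and $\W_p$ is holomorphic and zero at $\lambda(s)$.

\begin{nprop}
Under the hypothesis of Proposition \ref{cusp}, the set $\mathcal Z$ has no accumulation point in $\C$.
\end{nprop}

\begin{proof}
Points of the Godement range are $2$-regular. So (\ref{remove}) for $S=\emptyset$ and $p=2$ holds with a function $D_2$ which does not vanish identically on our line. With $d$ as in Proposition \ref{cusp}, put $d_2(s)=d(s)D_2(\lambda(s))$. Choose a real $s_0$ with $d_2(s_0)\neq0$, so large that Lemma \ref{fourier}(2) applies to $\lambda(s_0)$. Let $\Delta$ be any open disc containing $s_0$.

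By Proposition \ref{cusp} and (\ref{remove}), there is an $r$ such that $d_2E^{\{2\}}$ extends holomorphically to a neighbourhood of $\D_r\times\overline\Delta$. Since Fourier coefficients are integrals over compact sets,
\[
M(z,s):=d_2(s)\,E^{\{2\}}_\ell(z,s)
\]
is real analytic in $z\in\D_r$ and holomorphic in $s\in\Delta$. By Lemma \ref{fourier}(2) there is a $z_1\in\D_r$ with $M(z_1,s_0)\neq0$.

Now let $s_*\in\mathcal Z\cap\Delta$, and let $p$ be a corresponding prime. We apply (\ref{remove}) with $S=\{2\}$ and $\lambda_*=\lambda(s_*)$. It gives a function $D_p$ with $D_p(\lambda(s_*))\neq0$, and an $r_p\ge r$, such that
\[
M_p(z,s):=D_p(\lambda(s))\,d_2(s)\,E^{\{2,p\}}_\ell(z,s)
\]
is holomorphic in $s\in\Delta$ for every $z\in\D_{r_p}$. By Lemma \ref{fourier}(1),
\[
D_p(\lambda(s))\,M(z,s)=\W_p(\lambda(s))\,M_p(z,s)
\]
for $s$ near $s_0$, and hence on all of $\Delta$. Therefore $M(z,s_*)=0$ for $z\in\D_{r_p}$. By real analyticity the same holds on $\D_r$, and in particular at $z_1$. So $\mathcal Z\cap\Delta$ lies in the zero set of the nonzero holomorphic function $M(z_1,\cdot)$. As $\Delta$ was arbitrarily large, the Proposition follows.
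\end{proof}

\spoint \label{main} We can now prove the result stated in the Introduction.

\begin{nthm}
Let $G$ be a split reductive group over $\Q$.
\begin{enumerate}
\item If $w$ satisfies one of the conditions (a)--(d), then the set of $g\in G(\R)$ for which $E_w(g,\cdot)$ extends meromorphically to $\ac$ has measure zero.
\item The functions $E_w(g,\cdot)$ extend meromorphically to $\ac$ for all $w$ and $g$ if and only if every simple factor of $G$ has type $A_1$ or $A_2$.
\item For $G=GL_n$, the conclusion of (1) holds for all but at most $(11/12)^{\lfloor n/4\rfloor}\,n!$ elements $w$.
\end{enumerate}
\end{nthm}

\begin{proof}
By \S\ref{groups} we may assume that $G$ is adjoint.

(1) Let $\ell$ and $\nu$ be given by Proposition \ref{euler}. Put $m=2$ in cases (a), (b) and $m=1$ in cases (c), (d). Choose a real $\lambda_0$ with $\la\lambda_0,\nu\ra=-m$ such that $\la\lambda_0,\alpha^\vee\ra\notin\{0,-1\}$ for every positive coroot $\alpha^\vee$ which is not proportional to $\nu$. Since $\la\rho,\nu\ra>0$, we may define
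\[
s_p=\frac{m\pi i}{\la\rho,\nu\ra\log p}.
\]
Then $p^{-m-\la\lambda(s_p),\nu\ra}=(-1)^m$. The real part of $\lambda(s_p)$ is $\lambda_0$, which is regular. So by Proposition \ref{euler}, $\W_p$ is holomorphic and zero at $\lambda(s_p)$.

Moreover $\lambda(s_p)$ is $p$-regular. For the coroots not proportional to $\nu$ this follows from the choice of $\lambda_0$. If $\nu$ is itself a coroot, then $p^{-1-\la\lambda(s_p),\nu\ra}$ equals $p$ in case (a) and $-1$ in cases (c), (d), and neither value is $1$.

Thus $s_p\in\mathcal Z$ for every odd $p$. These points are distinct and tend to $0$. By Proposition \ref{criterion}, the function $s\mapsto E(z,\lambda(s))$ extends meromorphically to $\C$ only for $z$ in a null set. Our line meets the Godement range, so a meromorphic continuation of $E(z,\cdot)$ to $\ac$ would restrict to a meromorphic function on it. This proves (1).

(2) Every connected Dynkin diagram other than $A_1$ and $A_2$ has a subdiagram of type $A_3$, $B_2$ or $G_2$, and then (1) applies. Conversely, the series for a product of groups is the product of the series for the factors. In type $A_1$ it is a single term or the classical Eisenstein series. In type $A_2$ all six series continue meromorphically in both parameters, by the theorem of Bump and Choie \cite{bc}.

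(3) The group $S_n$ has a standard parabolic subgroup $W_J=S_4^{\lfloor n/4\rfloor}$, and all fibres of $w\mapsto w_J$ have the same size. Part (1) applies as soon as one component of $w_J$ is one of the two elements of $S_4$ in (a) and (b).
\end{proof}

\rpoint{Remark} The only properties of $X_w$ that were used are that it is a union of Schubert cells and that $X_w^\circ$ is a maximal one. So part (1) also holds for the sum over the open cell $X_w^\circ(\Q)$.

\appendix
\section{Two Extension Lemmas}

Both statements below are known. We indicate how the forms used above follow from the classical theorems.

\spoint \label{rothstein} The first is a theorem of Hartogs type; compare \cite{shif}.

\begin{nlem}
Let $f$ be holomorphic on $\D^\varepsilon\times\Delta$, where $\Delta\subset\C$ is a disc. Suppose that the set of $z\in\D$ for which $f(z,\cdot)$ extends meromorphically to $\C$ is not a null set. Then $f$ extends meromorphically to $\D^\varepsilon\times\C$.
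\end{nlem}

\begin{proof}
Rothstein's theorem \cite{roth} gives the conclusion provided that $f(z,\cdot)$ extends meromorphically to $\C$ for \emph{every} $z\in\D^\varepsilon$. To verify this, take $\Delta$ centred at $0$ and write $f=\sum_ka_k(z)s^k$. Let $r_j(z)\le\infty$ be the radius of the largest disc about $0$ on which $f(z,\cdot)$ is meromorphic with at most $j$ poles. By Hadamard's theorem \cite{had},
\[
u_m(z):=-\frac1{m+1}\sum_{j=0}^m\log r_j(z)=\limsup_{k\to\infty}\frac{\log\bigl|\det(a_{k+i+j}(z))_{0\le i,j\le m}\bigr|}{k(m+1)}.
\]
The functions under the $\limsup$ are plurisubharmonic and locally uniformly bounded above; here we count the constant $-\infty$ as plurisubharmonic. So the upper regularization $u_m^*$ is plurisubharmonic, and it equals $u_m$ outside a locally pluripolar set \cite{bt}. A locally pluripolar set meets the maximally totally real submanifold $\D$ in a null set \cite{sad}.

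The sequence $u_m(z)$ decreases, and it tends to $-\infty$ exactly when $f(z,\cdot)$ extends meromorphically to $\C$. Hence the plurisubharmonic function $\lim u_m^*$ equals $-\infty$ on a subset of $\D$ which is not null, and so it is identically $-\infty$. As $u_m\le u_m^*$, we conclude that $u_m(z)\to-\infty$ for every $z$.
\end{proof}

\spoint \label{elliptic} The second is a uniform version of elliptic regularity.

\begin{nlem}
There is a connected open neighbourhood $\mathcal O$ of $1$ in $\D^\varepsilon$ such that, for every eigenfunction of the Laplacian on the unit ball around $1$ in $\D$, the germ at $1$ extends holomorphically to $\mathcal O$. The neighbourhood does not depend on the eigenvalue.
\end{nlem}

\begin{proof}
If $f$ has eigenvalue $\tau^2$, then $f(z)e^{i\tau t}$ is harmonic on an open subset of $\D\times\R$. So it suffices to consider the solutions of a single elliptic equation with real analytic coefficients on a fixed open set. On a fixed smaller neighbourhood such a solution satisfies $|\partial^{\mathbf k}f|\le C_f\,C^{|\mathbf k|}\,\mathbf k!$ for all multi-indices $\mathbf k$, where $C$ does not depend on $f$ (see the proof of \cite[Theorem 7.5.1]{hor}). Hence the Taylor series of all solutions converge on a common polydisc.
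\end{proof}

\begin{thebibliography}{99}

\bibitem{bt} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{bbl} B. Brubaker, D. Bump and A. Licata, \emph{Whittaker functions and Demazure operators}, J. Number Theory 146 (2015), 41--68.

\bibitem{bc} D. Bump and Y. Choie, \emph{Schubert Eisenstein series}, Amer. J. Math. 136 (2014), 1581--1608.

\bibitem{cas} W. Casselman, \emph{The unramified principal series of $p$-adic groups I. The spherical function}, Compositio Math. 40 (1980), 387--406.

\bibitem{cs} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980), 207--231.

\bibitem{cg} Y. Choie and J. R. Getz, \emph{Schubert Eisenstein series and Poisson summation for Schubert varieties}, arXiv:2107.01874.

\bibitem{had} J. Hadamard, \emph{Essai sur l'\'etude des fonctions donn\'ees par leur d\'eveloppement de Taylor}, J. Math. Pures Appl. (4) 8 (1892), 101--186.

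\bibitem{hor} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

\bibitem{pat} M. M. Patnaik, \emph{Unramified Whittaker functions on $p$-adic loop groups}, Amer. J. Math. 139 (2017), 175--213.

\bibitem{roth} W. Rothstein, \emph{Ein neuer Beweis des Hartogsschen Hauptsatzes und seine Ausdehnung auf meromorphe Funktionen}, Math. Z. 53 (1950), 84--95.

\bibitem{sad} A. Sadullaev, \emph{A boundary uniqueness theorem in $\C^n$}, Mat. Sb. 101 (1976), 568--583.

\bibitem{shif} B. Shiffman, \emph{Separate analyticity and Hartogs theorems}, Indiana Univ. Math. J. 38 (1989), 943--957.

\end{thebibliography}

\end{document}
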